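\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}
\def\G{{\mathcal G}}\def\e{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{The resonances of the quantum Heisenberg model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all rational linear relations among the energy levels of an $SU(d)$--invariant two--body Hamiltonian with generic couplings on any connected graph. For $n\ge 11$ spins $\frac12$, the levels of fixed total spin have no resonance of any order, and the first resonance of the whole spectrum has order exactly $(n-1)(n-3)$. One generic three--body term removes all relations except those among traces. The proof computes the joint Galois group of the levels up to an abelian quotient.
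\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the quantum Heisenberg model
\begin{equation}\label{H}
H(x)=\sum_{e\in E}x_e\tau_e
\end{equation}
on a connected graph $\Gamma$ with vertices $1,\dots,n$, $n\geq2$, and edge set $E$. The couplings $x_e$ are real, and $\tau_e\in S_n$ is the transposition of the ends of $e$, acting on $(\C^d)^{\otimes n}$. Up to an additive constant, \eqref{H} is the most general $SU(d)$--invariant Hamiltonian with two--body interactions along the edges. For $d=2$ one has $\tau_{ij}=2\,\mathbf S_i\cdot\mathbf S_j+\frac12$.

Our aim is to list, for generic couplings, all rational linear relations among the energy levels. The answer is Theorem \ref{res}, and its dynamical content is in Corollaries \ref{qubit} and \ref{qudit}. Theorem \ref{three} treats interactions of more than two bodies. All these results rest on Theorem \ref{mon}, a statement on Galois groups and Young diagrams which is proved in Part 1.

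We first recall why such relations matter. If $\theta_1,\theta_2,\dots$ are the distinct levels of a Hamiltonian, a state evolves as $\psi(t)=\sum_j e^{-it\theta_j}\psi_j$. By Kronecker's theorem, the long time statistics of the phases is determined by the integer relations among the $\theta_j$. A set of levels satisfies the \emph{no--resonance condition of order $k$} if an equality
$$\theta_{i_1}+\dots+\theta_{i_k}=\theta_{j_1}+\dots+\theta_{j_k}$$
forces the two lists of indices to agree up to order. The case $k=2$ is a hypothesis of von Neumann's quantum ergodic theorem \cite{vN}. The higher conditions are commonly assumed for interacting systems \cite{Sr,RP,Mark}. The condition of order $k$ makes the time average of $(|\psi(t)\rangle\langle\psi(t)|)^{\otimes k}$ equal to its average over independent random phases \cite{Mark}.

\subsection{Resonances and symmetry}
Keating, Linden and Wells \cite{KLW} proved generic simplicity of the spectrum for some families of qubit chains. Huang \cite{Hu} proved the condition of order $2$ for almost every local Hamiltonian, and Lee, Pilatowsky-Cameo and Choi \cite{LPC} have recently extended this to all orders.

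The $SU(d)$--invariant Hamiltonians form a proper linear subspace, on which such almost everywhere statements give no information. They are nevertheless the basic models for thermalization under a non--abelian symmetry \cite{Pr,Mu}. For them the question must be asked about multiplets, and the answer is different, because some resonances are present for all couplings.

\subsubsection{The resonances of the Heisenberg model}
For a Young diagram $\lambda$ with $n$ boxes, let $V_\lambda$ be the irreducible representation of $S_n$, with dimension $f^\lambda$ and character $\tr_\lambda$. Let $H_\lambda$ be the action of \eqref{H} on $V_\lambda$, and let $\Lambda_\lambda$ be the list of its eigenvalues, the \emph{levels of the sector} $\lambda$. By Schur--Weyl duality, the $SU(d)$--multiplets of eigenvectors in $(\C^d)^{\otimes n}$ correspond to the levels of the sectors with at most $d$ rows. We treat all sectors together, hence all $d$.

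Write $\lambda'$ for the transposed diagram. A diagram which is not a hook will be called \emph{ordinary} if $\lambda\ne\lambda'$ and \emph{symmetric} if $\lambda=\lambda'$. Set $\sigma=\sum_ex_e$, and let $\e_1,\dots,\e_{n-1}$ be the eigenvalues of the weighted Laplacian of $\Gamma$ on the vectors of sum zero, so that $\sum\e_i=2\sigma$. The following relations hold for all couplings (see \S\ref{reps}).
\begin{enumerate}
\item[(R1)] The sum of the levels of $\lambda$ is $\tr_\lambda(\tau)\,\sigma$, where $\tau$ is a transposition.
\item[(R2)] $\Lambda_{\lambda'}=-\Lambda_\lambda$.
\item[(R3)] The levels of the hook $(n-k,1^k)$ are $\sigma-\e_{i_1}-\dots-\e_{i_k}$, $i_1<\dots<i_k$.
\end{enumerate}
The structures behind (R2) and (R3) are known from the work of Marin \cite{Ma} and of Marvian, Liu and Hulse \cite{MLH}. We prove that there is nothing else.

\begin{theorem}[Resonance Theorem]\label{res}
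Let the couplings be algebraically independent over $\Q$, as is the case for almost every $x$. Then the levels of all the sectors are distinct, and every rational linear relation among them follows from {\rm (R1), (R2), (R3)}. More precisely, a basis of their span over $\Q$ is formed by
\begin{itemize}
\item the numbers $\e_1,\dots,\e_{n-1}$;
\item any $f^\lambda-1$ levels of $\lambda$, for one $\lambda$ in each ordinary pair $\{\lambda,\lambda'\}$;
\item the $f^\lambda/2$ positive levels of each symmetric $\lambda$.
\end{itemize}
\end{theorem}

The levels are roots of the polynomials $P_\lambda(z)=\det(z-H_\lambda)\in\Q[x,z]$, whose degrees grow very fast with $n$. Instead of computing them, we use the classical fact that linear relations among roots form a module over the Galois group (cf.\ \cite{Gi}).

Divide the diagrams into \emph{classes}: one class consists of all the hooks, and the other classes are the sets $\{\lambda,\lambda'\}$ with $\lambda$ not a hook. To a class $C$ we attach a group $W_C$ of permutations of its levels.
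\begin{itemize}
\item For the hooks, $W_C$ is the symmetric group on $\e_1,\dots,\e_{n-1}$, acting through (R3).
\item For an ordinary pair, $W_C$ is the symmetric group on $\Lambda_\lambda$, acting on $\Lambda_{\lambda'}$ through (R2).
\item For a symmetric diagram, $W_C$ is the group of all permutations of $\Lambda_\lambda$ which commute with $\theta\mapsto-\theta$.
\end{itemize}
Let $N_C$ be the commutator subgroup of $W_C$. We also write $N_\lambda$ if $\lambda\in C$.

\begin{theorem}[Monodromy Theorem]\label{mon}
For every connected graph, the polynomials $P_\lambda$ are distinct and irreducible over $\C(x)$, and the Galois group $\G$ of their product satisfies
$$\prod_CN_C\ \subset\ \G\ \subset\ \prod_CW_C .$$
\end{theorem}

The closest earlier result on such groups is due to Liao and Rybnikov \cite{LR}. They show that the cactus group induces at least the alternating group on the standard tableaux of an ordinary shape, and they apply this to the Galois group of the Gaudin model. In our setting this concerns one ordinary sector when $\Gamma$ is a star, since $H$ is then a Gaudin Hamiltonian. Theorem \ref{mon} covers all graphs, including the chain, and all sectors jointly. The joint statement is what Theorem \ref{res} requires.

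The proof is an induction on $n$, and it is enough to treat trees. If the coupling at a leaf is set to zero, $P_\lambda$ becomes the product of the $P_\mu$ over the diagrams $\mu$ obtained by removing a box. A simultaneous induction of this kind for irreducibility and for distinctness of characteristic polynomials was used by M.~Procesi, C.~Procesi and Nguyen \cite{PPN} for the normal form of the nonlinear Schr\"odinger equation. Induction along the branching rule, with the same three types of diagrams, occurs in Marin's description of the Lie algebra generated by transpositions \cite{Ma}.

Here the factors $P_\mu$ are linked by letting two couplings tend to zero together. The levels then form clusters of one or two, and Young's orthogonal form shows that suitable pairs are exchanged by monodromy. These exchanges exclude large blocks of imprimitivity and lead to the alternating groups. A lemma on diagrams then shows that the classes are independent.

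The relations (R2) and (R3) are special to two--body interactions.

\begin{theorem}[Three--body Theorem]\label{three}
Let $n\geq4$. Let $\mathcal H$ be a real vector space of self--adjoint elements of $\C[S_n]$ which contains all $\tau_e$, $e\in E$, and contains $K=(i\,j\,k)+(i\,k\,j)$ for at least one pair of edges $ij,\ jk$. For almost every $h\in\mathcal H$, a rational relation $\sum_\theta c_\theta\theta=0$ holds among the levels of all the sectors if and only if $c_\theta$ has a constant value $c_\lambda$ on each sector and $\sum_\lambda c_\lambda\tr_\lambda$ vanishes on $\mathcal H$.
\end{theorem}

This applies to the space of all invariant Hamiltonians whose terms involve connected sets of at most $r$ sites, for any $r\ge3$. It is a spectral counterpart of the semi--universality of three--qudit invariant gates \cite{HLM}.

\subsubsection{Dynamical consequences}
Below, a level is counted once for each multiplet.

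\begin{corollary}\label{qubit}
Let $d=2$ and $n\geq5$, and let the couplings be algebraically independent.
\begin{enumerate}
\item Each eigenspace of $H$ is a single spin multiplet, and the closure of $\{e^{-itH}\}$ is a torus of dimension $\binom n{\lfloor n/2\rfloor}-\lfloor n/2\rfloor$.
\item The levels of a fixed total spin satisfy the no--resonance conditions of all orders.
\item For $n\geq11$, the set of all levels satisfies the no--resonance condition of order $k$ if and only if $k<(n-1)(n-3)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The sectors are $(n-j,j)$, $0\le j\le n/2$, of dimensions $f_j=\binom nj-\binom n{j-1}$. Those with $j\ge2$ are ordinary, and no two of them are transposes. Let $r_j$ be the multiplicity of the eigenvalue $-1$ of a transposition in the sector $j$. By Theorem \ref{res}, $\sum c_\theta\theta=0$ if and only if $c$ has a constant value $c_j$ on each sector and $\sum c_j(f_j-2r_j)=0$. This gives (1).

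A violation of the condition of order $k$ is a non--zero integer relation with $\sum c_\theta=0$ whose positive coefficients add up to at most $k$. There is none inside a single sector, which gives (2). In general the conditions are
$$\sum_j c_jf_j=0,\qquad \sum_jc_jr_j=0,$$
and they force $k\geq f_j$ whenever $c_j\neq0$.

We have $(f_0,f_1,f_2)=(1,n-1,n(n-3)/2)$ and $(r_0,r_1,r_2)=(0,1,n-3)$. So the solutions supported on $j\le 2$ are the integer multiples of
$$(c_0,c_1,c_2)=\bigl(\tfrac12(n-2)(n-3),\ -(n-3),\ 1\bigr),$$
which has order $(n-1)(n-3)$.

It remains to see that $f_j\geq(n-1)(n-3)$ for $3\le j\le n/2$. The ratio
$$\frac{f_{j+1}}{f_j}=\frac{(n-j+1)(n-2j-1)}{(j+1)(n-2j+1)}$$
decreases with $j$, so only the two ends need checking. The number $f_3=n(n-1)(n-5)/6$ is large enough for $n\geq9$. The number $f_{\lfloor n/2\rfloor}$ is the Catalan number of index $m=\lceil n/2\rceil\geq6$. It equals $132$ for $m=6$ and more than doubles at each step, so it exceeds $(2m-1)(2m-3)$.
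\end{proof}

\begin{corollary}\label{qudit}
Let $d\ge3$ and $n\geq5$. For almost all couplings, every ordinary sector of \eqref{H} satisfies the no--resonance conditions of all orders, while the sector $(n-2,1,1)$ violates the condition of order $2$. After a generic multiple of $K$ is added, every sector satisfies the conditions of all orders.
\end{corollary}
\begin{proof}
The positive statements follow from Theorems \ref{res} and \ref{three} as in (2) above. The violation comes from (R3) and $(\e_1+\e_2)+(\e_3+\e_4)=(\e_1+\e_3)+(\e_2+\e_4)$.
\end{proof}

\begin{remark}
The size of the basis in Theorem \ref{res} is the rank of the Lie algebra generated by the transpositions, as computed in \cite{Ma}. Thus, on the sum of all sectors, one generic flow $e^{-itH}$ is dense in a maximal torus of the group generated by all exchange interactions.
\end{remark}
\begin{remark}
Theorem \ref{res} also holds for integer couplings outside a set of density zero, see Remark \ref{hilb}. We make no claim about particular couplings, such as the uniform ones, or about the size of the small divisors. We do not determine the abelian group $\G/\prod N_C$, which plays no role for the relations.
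\end{remark}

\section{Preliminaries}
\emph{We collect what is needed about diagrams, representations, monodromy and permutation groups, and we prove an elementary lemma on the crossing of two eigenvalues.}

\subsection{Diagrams}
The box $a=(i,j)$ lies in row $i$ and column $j$. Its \emph{content} is $c(a)=j-i$ and its mirror image is $a'=(j,i)$. A \emph{corner} of $\lambda$ is a removable box $a$. We then call $\lambda-a$ a \emph{predecessor} of $\lambda$, and $\lambda$ a \emph{successor} of $\lambda-a$. A \emph{line} is a single row or a single column. A diagram is a hook exactly when it does not contain the box $(2,2)$. The following facts are immediate.
\begin{enumerate}
\item[(D1)] Two different diagrams of the same size have at most one common predecessor, their intersection, and at most one common successor, their union.
\item[(D2)] A diagram has only one predecessor if and only if it is a rectangle. A rectangle with at least $3$ boxes is determined by its predecessor. If it is not a line, it is the smallest rectangle containing that predecessor.
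\item[(D3)] If $\lambda$ is not a hook, then $\lambda-a$ is a hook only when $a$ is the box $(2,2)$. If this box is a corner, then $\lambda=(p,2,1^q)$. If in addition $\lambda$ has exactly one other corner, then $\lambda$ is $(n-2,2)$ or its transpose.
\end{enumerate}

\subsection{Representations}\label{reps}
We take the $V_\lambda$ real orthogonal and use the following standard facts (see \cite{OV}).
\begin{enumerate}
\item[(S1)] The restriction of $V_\lambda$ to $S_{n-1}$ is $\bigoplus_aV_{\lambda-a}$, over the corners $a$. The element $\sum_{u<n}(u\ n)$ acts on $V_{\lambda-a}$ as the scalar $c(a)$.
\item[(S2)] Let $\nu=\lambda-a-b$, where $b$ is a corner of $\lambda-a$. If $b$ is not a corner of $\lambda$, then $V_\nu$ occurs once in $V_\lambda$. Otherwise it occurs twice, in $V_{\lambda-a}$ and in $V_{\lambda-b}$. In the corresponding orthonormal basis of the multiplicity space, the transposition $(n-1\ \,n)$ acts by
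$$R=\begin{pmatrix}r&\sqrt{1-r^2}\\ \sqrt{1-r^2}&-r\end{pmatrix},\qquad r=\frac{1}{c(a)-c(b)},\quad 0<|r|<1.$$
\item[(S3)] $V_{\lambda'}=V_\lambda\otimes\mathrm{sgn}$, and $V_{(n-k,1^k)}=\bigwedge^kV_{(n-1,1)}$.
\end{enumerate}
By (S1), $f^\lambda$ is monotone under inclusion of diagrams. Hence $f^\lambda\geq3$ if $n\geq4$ and $\lambda$ is neither a line nor $(2,2)$. If $n\geq 5$ and $\lambda$ is not a hook, then $f^\lambda\geq5$. A symmetric diagram other than $(2,2)$ contains $(3,2,1)$, so it has $f^\lambda\geq16$.

Relation (R1) is the trace of $H_\lambda$, and (R2) follows from (S3). On $V_{(n-1,1)}$ the operator $1-\tau_e$ has rank one. Therefore $\tau_e$ acts on $\bigwedge^kV_{(n-1,1)}$ as the identity minus the derivation induced by $1-\tau_e$. Since $\sum x_e(1-\tau_e)$ is the Laplacian, this gives (R3).

\subsection{Monodromy}\label{mono}
Consider a linear family of elements of $\C[S_n]$ with complex parameters. Let $\Omega$ be the set of parameters at which each $P_\lambda$ has simple roots, and assume that it is not empty. The loops in $\Omega$ permute each $\Lambda_\lambda$. They define the \emph{monodromy group}, which acts on the disjoint union of the $\Lambda_\lambda$.

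This group is the Galois group over the field of rational functions of the parameters (cf.\ \cite{Ha}), and its orbits on $\Lambda_\lambda$ correspond to the irreducible factors of $P_\lambda$. It does not change if $\Omega$ is replaced by a non--empty Zariski open subset. A linear subfamily which meets $\Omega$ gives a subgroup, once the base point is moved into it.

We regard the levels as holomorphic germs at the base point. By analytic continuation, the linear relations among these germs form a module over the monodromy group.

\begin{lemma}\label{cone}
Let $M,A,B$ be real symmetric matrices, and let $F$ be a two--dimensional eigenspace of $M$. Assume that the compressions $A_F,B_F$ of $A,B$ to $F$ do not commute. Let $\theta_\pm$ be the two eigenvalues of $M+s_1A+s_2B$ which issue from $F$. Then, in every small ball around $0\in\C^2$, there is a loop which exchanges $\theta_+$ and $\theta_-$. It can be chosen to avoid any given proper analytic subset.
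\end{lemma}
\begin{proof}
The function $(\theta_+-\theta_-)^2$ is holomorphic near $0$. By first order perturbation theory, its Taylor series begins with the discriminant of the characteristic polynomial of $s_1A_F+s_2B_F$. This discriminant is a sum of squares of two real linear forms. The forms are independent, because the traceless parts of $A_F$ and $B_F$ are not proportional. So the discriminant is a non--degenerate quadratic form, and $(\theta_+-\theta_-)^2$ is not the square of a holomorphic function.

If no such loop existed, $\theta_+-\theta_-$ would be single valued, bounded and holomorphic outside a proper analytic subset of the ball. It would then extend holomorphically to the ball, a contradiction.
\end{proof}

\subsection{Permutation groups}
A \emph{block} of a transitive group is a non--empty set which is equal to or disjoint from each of its translates. The orbits of a normal subgroup are blocks. We use the classical fact that a transitive group generated by $3$--cycles is the alternating group (see \cite{DM}). We also use Goursat's lemma: a proper subgroup of $N_1\times N_2$ which projects onto both factors is the fibre product over a non--trivial common quotient.

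If $\lambda$ is symmetric and $f^\lambda=2m$, then $N_\lambda$ consists of the signed permutations of $m$ pairs which have an even underlying permutation and an even number of sign changes. For $m\geq5$ this group is perfect, and its only simple quotient is $A_m$. The other groups $N_C$ are alternating groups.

\part{The monodromy group}
It suffices to prove Theorem \ref{mon} for trees. Indeed, setting to zero the couplings outside a spanning tree gives a subfamily. Irreducibility and distinctness of monic polynomials pass from the subfamily to the family, and so does the lower bound for $\G$.

The upper bound holds because (R2) and (R3) are preserved by analytic continuation. Note that, for $\lambda$ symmetric, irreducibility and (R2) imply that $P_\lambda$ is even in $z$. Its roots thus come in pairs $\pm\theta\neq0$ on $\Omega$.

In this Part, $T$ is a tree with $n$ vertices and $\G_T$ is its monodromy group.

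\section{Irreducibility and separation}
\begin{proposition}\label{irr}
The polynomials $P_\lambda$ of a tree are irreducible and pairwise distinct.
\end{proposition}
This is clear for $n=1$, and for $n=2$, where the polynomials are $z\mp x$. Let $n\geq3$ and assume the statement for smaller trees.

\subsection{Removing two vertices}\label{two}
Let $v$ be an end of a longest path in $T$. Either the neighbour of $v$ has valency $2$, and we call it $w$, or it is adjacent to another leaf, and we call that leaf $w$. In both cases $T_1=T-v$ and $T_2=T-v-w$ are trees, and $w$ is a leaf of $T_1$, joined to a vertex $u$ of $T_2$. The edge at $v$ is $wv$ or $uv$.

Number the vertices so that $v=n$ and $w=n-1$. Write the couplings as $(y,s_1,s_2)$, where $y$ belongs to $T_2$, $s_1$ to the edge $uw$, and $s_2$ to the edge at $v$. By (S1),
\begin{equation}\label{spec}
P_\lambda|_{s_2=0}=\prod_aP^{T_1}_{\lambda-a}.
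\end{equation}
By induction the factors are irreducible and distinct. Thus $\Omega$ meets the hyperplane $s_2=0$. With a base point there, $\G_{T_1}$ is a subgroup of $\G_T$, and its orbits on $\Lambda_\lambda$ are the sets $\Lambda_{\lambda-a}$.

Choose a real $y$ so that the levels of all sectors of $T_2$ are distinct, and so that the levels of all sectors of $T_1$ at $(y,s_1)$ are distinct for all but finitely many $s_1$. Take the base point $(y,s_1,0)$ with $s_1\neq0$ small.

For $(s_1,s_2)$ in a small ball, the levels of $\lambda$ fall into \emph{clusters}. There is one cluster for each diagram $\nu=\lambda-a-b$ and each level $\psi$ of $\nu$. We say that it lies \emph{over} $\nu$. By (S2) there are two cases.
\begin{itemize}
\item If $a$ and $b$ are both corners of $\lambda$, the cluster has two elements, one in $\Lambda_{\lambda-a}$ and one in $\Lambda_{\lambda-b}$.
\item If only $a$ is a corner of $\lambda$, the cluster has one element, which is in $\Lambda_{\lambda-a}$.
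\end{itemize}

\begin{lemma}[Exchange lemma]\label{exch}
Let $a\neq b$ be corners of $\lambda$. There is $g\in\G_T$ which preserves every cluster of $\Lambda_\lambda$ and exchanges the two elements of some cluster over $\nu=\lambda-a-b$.
\end{lemma}
\begin{proof}
All loops in the ball preserve the clusters, so it suffices to verify the hypothesis of Lemma \ref{cone} for one level $\psi$ of $\nu$. At $(y,0,0)$ the eigenspace $F_\psi$ of $H_\lambda$ is a plane. It is spanned by the eigenvectors for $\psi$ in the two copies of $V_\nu$.

The transposition $(u\,w)$ preserves $V_{\lambda-a}$ and $V_{\lambda-b}$. Its compression to $F_\psi$ is therefore a diagonal matrix $D_\psi=\operatorname{diag}(\alpha_\psi,\beta_\psi)$. The sum $\sum_\psi\alpha_\psi$ is the trace of the compression of $(u\,w)$ to $V_\nu\subset V_{\lambda-a}$. Conjugation by $S_{n-2}$ shows that this trace is the same for all $u\le n-2$. Summing over $u$ and using (S1), we obtain
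$$\sum_\psi\alpha_\psi=\frac{c(b)f^\nu}{n-2},\qquad \sum_\psi\beta_\psi=\frac{c(a)f^\nu}{n-2}.$$
Since $c(a)\ne c(b)$, there is $\psi$ with $\alpha_\psi\neq\beta_\psi$.

The transposition $(w\,v)$ preserves $F_\psi$ and acts on it by the matrix $R$ of (S2). Hence $(u\,v)=(w\,v)(u\,w)(w\,v)$ compresses to $RD_\psi R$. The off--diagonal entries of $R$ and $RD_\psi R$ are $\sqrt{1-r^2}$ and $(\alpha_\psi-\beta_\psi)r\sqrt{1-r^2}$. Both are non--zero, so neither matrix commutes with $D_\psi$.
\end{proof}

\subsection{Proof of Proposition \ref{irr}}
By Lemma \ref{exch}, any two of the orbits $\Lambda_{\lambda-a}$ of $\G_{T_1}$ lie in the same orbit of $\G_T$. So $P_\lambda$ is irreducible.

If $P_\lambda=P_\kappa$, then \eqref{spec} and unique factorization show that $\lambda$ and $\kappa$ have the same predecessors. By (D1) and (D2), $\lambda=\kappa$.\qed

\begin{corollary}\label{hook}
$\G_T$ induces the full symmetric group on $\e_1,\dots,\e_{n-1}$.
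\end{corollary}
\begin{proof}
The action on $\Lambda_{(n-1,1)}$ is transitive. By induction, the subgroup $\G_{T_1}$ fixes one level and induces the full symmetric group on the other $n-2$.
\end{proof}

\section{The group of one sector}
We now prove $\G_T\supset\prod N_C$ by induction on $n$. For $n\leq3$ all the $N_C$ are trivial. For $n=4$ the only non--trivial one is the group $A_3$ of the hooks, and by Corollary \ref{hook} it is the commutator subgroup of $\G_T$. So let $n\geq5$, and assume Theorem \ref{mon} for $T_1$.

\subsection{Blocks}
\begin{lemma}\label{small}
Suppose that Theorem \ref{mon} holds for a tree with at least $5$ vertices. Then a block of its monodromy group on $\Lambda_\kappa$ has at most two elements or is all of $\Lambda_\kappa$.
\end{lemma}
\begin{proof}
If $\kappa$ is ordinary, the group contains the alternating group, which is primitive. If $\kappa$ is symmetric, the stabilizer of $\theta$ is transitive on $\Lambda_\kappa\setminus\{\pm\theta\}$. A block containing $\theta$ and an element of this set has more than half of the levels, so it is everything.

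If $\kappa$ is a hook which is not a line, the action is that of a symmetric group $S_m$ on $k$--subsets, $0<k<m$. A subgroup properly containing $S_k\times S_{m-k}$ is transitive on the $m$ letters. Its transpositions define an invariant partition of the letters, which either has one part or consists of the $k$--set and its complement. So the subgroup is $S_m$, or else $m=2k$ and it contains $S_k\times S_k$ with index $2$. The corresponding blocks are everything, or have two elements.
\end{proof}

\begin{lemma}\label{ordpred}
If $n\geq6$ and $\lambda$ is neither a hook nor a square, then $\lambda$ has an ordinary predecessor.
\end{lemma}
\begin{proof}
If $\lambda$ is symmetric, it has a corner $a$ off the diagonal. Then $\lambda-a$ contains the boxes $(2,2)$ and $a'$ but not $a$, so it is ordinary.

Let $\lambda$ be ordinary, and suppose it has no ordinary predecessor. By (D1) it has at most one self--transposed predecessor, so it has at most one corner other than the box $(2,2)$. By (D2) and (D3), $\lambda$ is a rectangle, or $(n-2,2)$ up to transposition. But a rectangle which is neither a line nor a square has an ordinary predecessor, and so does $(n-2,2)$, namely $(n-3,2)$.
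\end{proof}

\begin{lemma}[Block lemma]\label{block}
Let $n\geq6$, and let $\lambda-a$ be an ordinary predecessor of $\lambda$. A block $B$ of $\G_T$ on $\Lambda_\lambda$ which contains $\Lambda_{\lambda-a}$ is all of $\Lambda_\lambda$.
\end{lemma}
\begin{proof}
The group $\G_{T_1}$ preserves $\Lambda_{\lambda-a}$, hence also $B$. So $B$ is a union of sets $\Lambda_{\lambda-c}$. Suppose it misses $\Lambda_{\lambda-b_0}$, and take $g$ from Lemma \ref{exch} for the corners $a,b_0$. Then $gB\neq B$, so $gB\cap B=\emptyset$.

Since $g$ preserves the clusters, each cluster meeting $B$ has two elements, exactly one of which lies in $B$, and $g$ exchanges them. This has three consequences.
\begin{enumerate}
\item[i)] $B=\Lambda_{\lambda-a}$. Otherwise $B$ would contain a whole cluster over some $\lambda-a-c$.
\item[ii)] Every corner $b$ of $\lambda-a$ is a corner of $\lambda$. Otherwise $B$ would contain a cluster with one element.
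\item[iii)] For each such $b$, the set $gB\cap\Lambda_{\lambda-b}$ has exactly $f^{\lambda-a-b}$ elements.
\end{enumerate}

The diagram $\lambda-a$ is not a hook, so $\lambda-a-b$ is never a line. We can choose $b$ so that $\lambda-a-b$ is not the diagram $(2,2)$: this is automatic for $n\ge7$, and for $n=6$ we remove the box $(2,2)$. Then $f^{\lambda-a-b}\geq3$.

Set $\kappa=\lambda-b$. The set $gB\cap\Lambda_\kappa$ is a block of $\G_{T_1}$ on $\Lambda_\kappa$ with at least $3$ elements. By Lemma \ref{small} it is all of $\Lambda_\kappa$. Hence $f^{\kappa-a}=f^\kappa$, and $\kappa$ is a rectangle with corner $a=(p,q)$. As $\kappa$ is not a line, $p,q\geq2$.

The diagram $\kappa-a$ has the two corners $(p-1,q)$ and $(p,q-1)$. The box $b$ is $(1,q+1)$ or $(p+1,1)$, and adding it destroys at most one of them. The other is a corner of $\lambda-a$ which is not a corner of $\lambda$. This contradicts ii).
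\end{proof}

\subsection{Alternating groups}
\begin{proposition}\label{one}
If $\lambda$ is not a hook, the group $G_\lambda$ induced by $\G_T$ on $\Lambda_\lambda$ contains $N_\lambda$.
\end{proposition}
\begin{proof}
For $n=5$ we may assume $\lambda=(3,2)$, so that $\Lambda_\lambda=\Lambda_{(3,1)}\sqcup\Lambda_{(2,2)}$. The group $A_3\subset\G_{T_1}$ provides a $3$--cycle. The orbits of its normal closure are blocks of a set with $5$ elements. So this closure is transitive and equals $A_5$.

Let $n\geq6$. If $\lambda$ is a square, its only predecessor $\mu$ is symmetric, $\Lambda_\lambda=\Lambda_\mu$, and $N_\lambda=N_\mu$ acts by induction.

Otherwise choose an ordinary predecessor $\mu$, by Lemma \ref{ordpred}. Let $M$ be the normal closure in $G_\lambda$ of the image of $N_\mu\subset\G_{T_1}$. One orbit of $M$ contains $\Lambda_\mu$. By Lemma \ref{block}, $M$ is transitive on $\Lambda_\lambda$.

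{\bf Case 1: $\lambda$ is ordinary.} By (D1), $\mu'$ is not a predecessor of $\lambda$, since otherwise $\lambda=\mu\cup\mu'=\lambda'$. Thus $N_\mu$ acts as the alternating group of $\Lambda_\mu$ and fixes the other levels. So $M$ is transitive and generated by $3$--cycles, and $M=N_\lambda$.

{\bf Case 2: $\lambda$ is symmetric,} with $f^\lambda=2m$, $m\geq8$. Now $N_\mu$ acts on $\Lambda_\mu$ and on $\Lambda_{\mu'}=-\Lambda_\mu$. Hence $M$ is generated by elements of the form
$$(\theta_1\ \theta_2\ \theta_3)(-\theta_1\ -\!\theta_2\ -\!\theta_3)$$
which move three different pairs. We call such elements \emph{lifts}. They lie in $N_\lambda$. The group $M$ permutes the $m$ pairs transitively, so it induces $A_m$ on them.

Let $Z\subset M$ be the kernel of this action. It is an $A_m$--stable group of sign changes. Suppose $Z$ contains an element other than $\pm1$. Its commutator with a suitable $3$--cycle changes exactly two signs. Then $Z$ contains all even sign changes, and $M=N_\lambda$.

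It remains to exclude $Z\subset\{\pm1\}$. In that case a $3$--cycle of $A_m$ has at most one preimage of order $3$ in $M$. Since the $3$--cycles are conjugate in $A_m$, each has exactly one, and it is a lift. Let $\gamma_k\in M$ be the lift of $(1\,2\,k)$, $3\le k\le m$. The subgroup generated by the $\gamma_k$ maps onto $A_m$. By conjugation it contains all the lifts which lie in $M$, so it is $M$.

Choose $\theta_1$ in the first pair and put $\theta_2=\gamma_3\theta_1$. For $k>3$, the element $\gamma_k$ is conjugate to $\gamma_3$ by the lift of $(3\,k\,l)$, where $l\notin\{1,2,3,k\}$. That lift fixes $\theta_1$ and $\theta_2$, so $\gamma_k\theta_1=\theta_2$. Put $\theta_k=\gamma_k\theta_2$ for $k\ge 3$. Then $\{\theta_1,\dots,\theta_m\}$ is stable under all the $\gamma_k$. This contradicts the transitivity of $M$ on $2m$ levels.
\end{proof}

\section{Independence of the sectors}
\subsection{A lemma on diagrams}
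\begin{lemma}\label{comb}
Let $n\geq7$, and let $\lambda,\kappa$ be diagrams with $n$ boxes which are not hooks. Assume that they have, up to transposition, the same set of non--hook predecessors. Then $\kappa=\lambda$ or $\kappa=\lambda'$.
\end{lemma}
\begin{proof}
Suppose not. By (D1), each of the two diagrams has at most two non--hook predecessors. Transposing $\kappa$ if necessary, we find a common one, $\mu$. Write $\lambda=\mu+a$ and $\kappa=\mu+e$, with $a\ne e$.

We first describe a diagram with $n\geq7$ boxes whose only non--hook predecessor is $\mu$. By (D2) and (D3) it is a rectangle, or $(n-2,2)$ up to transposition. Since $(n-3,2)$ is not a rectangle minus a corner, such a diagram is determined by $\mu$. Moreover, if $\mu\ne\mu'$, then $\mu\setminus\mu'$ has at least two boxes. Indeed their number is $p(q-p)-1$ for a rectangle with sides $p<q$, and $n-5$ for $(n-2,2)$. So $\mu$ and $\mu'$ then have no common successor.

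It follows that one of our two diagrams, say $\lambda$, has a second non--hook predecessor $\lambda-b$, $b\neq a$. By (D1) it is not a predecessor of $\kappa$. Hence $(\lambda-b)'=\kappa-f$ for a corner $f$ of $\kappa$.

Suppose $f=e$. Then $\lambda-b=\mu'$, so $\mu\neq\mu'$ have the common successor $\lambda$. By the description above, $\kappa$ has a second non--hook predecessor, which can only be $\mu'$. Then $\kappa=\mu\cup\mu'=\lambda$, a contradiction.

Thus $f\neq e$, and both $b$ and $f$ are boxes of $\mu$. As formal sums of boxes,
\begin{equation}\label{boxes}
\mu'+a'-b'=\mu+e-f .
\end{equation}
Adding the transposed identity gives $(a+a')+(f+f')=(e+e')+(b+b')$. There are two ways to match the terms.

{\bf Case 1: $e=a'$ and $f\in\{b,b'\}$.} If $f=b'$, then \eqref{boxes} gives $\mu=\mu'$ and $\kappa=\lambda'$, which is excluded. So $f=b\neq b'$, and \eqref{boxes} says that $\nu=\mu-b$ is self--transposed. We have
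$$\lambda=\nu+b+a,\qquad\kappa=\nu+b+a',$$
where $a,a',b,b'$ are four different boxes, each of which can be added to $\nu$.

For one of $\lambda,\kappa$, the two added boxes lie strictly on the same side of the diagonal. Between their mirror images there is a corner of $\nu$, which lies strictly on the other side. It is adjacent to neither added box, so it remains a corner. This diagram thus has three corners off the diagonal. By (D3) it has three non--hook predecessors, a contradiction.

{\bf Case 2: $b=a'$ and $f=e'$.} The box $e'$ is a corner of $\mu$. It remains a corner of $\lambda=\mu+a$ unless $a$ lies immediately to its right or immediately below it. In that event $e$ would lie immediately above or to the left of $a'=b\in\mu$, so that $e\in\mu$, which is false. Hence $a,a',e'$ are three different corners of $\lambda$, all off the diagonal. This is again a contradiction.
\end{proof}

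\subsection{Proof of Theorem \ref{mon}}
Let $\G'$ be the commutator subgroup of $\G_T$. It is contained in $\prod N_C$. By Corollary \ref{hook} and Proposition \ref{one} it projects onto every factor, since for $n\geq5$ the groups $N_C$ of the non--hook classes are perfect.

For $n=5$ the factors are $A_4$ and $A_5$. They have no non--trivial common quotient, and Goursat's lemma concludes the proof.

Let $n\geq6$. Every $N_C$ is now perfect and has a unique simple quotient $\bar N_C$, which is an alternating group. We claim that $\G'$ projects onto $N_C\times N_D$ for all $C\neq D$. If not, Goursat's lemma shows that the maps $\G'\to\bar N_C$ and $\G'\to\bar N_D$ have the same kernel.

Let $\mu$ be a non--hook diagram with $n-1$ boxes. The subgroup $N_\mu\subset\G_{T_1}$ is perfect, so it lies in $\G'$. It acts non--trivially on $\Lambda_\lambda$ exactly when $\mu$ or $\mu'$ is a predecessor of $\lambda$. In that case its image in $\bar N_\lambda$ is non--trivial, because the kernel of $N_\lambda\to\bar N_\lambda$ is abelian. Therefore $C$ and $D$ have the same non--hook predecessors, up to transposition.

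Hooks have no such predecessors, while all other diagrams have some. So neither $C$ nor $D$ is the class of hooks. For $n\geq7$, Lemma \ref{comb} gives $C=D$. For $n=6$ the non--hook classes are those of $(4,2)$, $(3,3)$ and $(3,2,1)$. Their groups $\bar N_C$ are $A_9$, $A_5$ and $A_8$, which are not isomorphic. The claim follows.

We finish with a standard commutator argument (cf.\ \cite{Ri}). Fix $C$. For each $D\neq C$, the kernel of $\G'\to N_D$ is a normal subgroup which projects onto $N_C$. The iterated commutator of these kernels is trivial in every factor $D\ne C$. It still projects onto the perfect group $N_C$. Hence $N_C\subset\G'$.\qed

\part{The relations}
For a diagram $\lambda$, write $[\theta]$ for the basis vectors of the permutation module $\C^{\Lambda_\lambda}$. Let $U_\lambda$ be the submodule of the vectors whose coefficients have sum zero. \emph{Evaluation} is the linear map which sends $[\theta]$ to the germ $\theta$.

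\section{Two--body interactions}
\subsection{Proof of Theorem \ref{res}}
Let $U$ be the direct sum of the following $\G$--modules:
\begin{itemize}
\item the trivial module $\C^{\Lambda_{(n)}}$, which evaluates to the multiples of $\sigma$;
\item the module $U_{(n-1,1)}$, if $n\geq3$;
\item the module $U_\lambda$, for one $\lambda$ in each ordinary pair;
\item the span of the vectors $[\theta]-[-\theta]$, for each symmetric $\lambda$.
\end{itemize}

These modules are irreducible and pairwise non--isomorphic. For $n\geq5$ this follows from Theorem \ref{mon}, as each non--trivial summand is irreducible under its own group $N_C$ and trivial under the others. Here we use that an alternating group of degree at least $4$ is $2$--transitive. In the symmetric case we use that the even sign changes act on the vectors $[\theta]-[-\theta]$ by distinct characters, which $A_m$ permutes transitively. For $n\le4$ the assertion follows from Corollary \ref{hook} and the transitivity on $\Lambda_{(2,2)}$.

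The kernel of evaluation on $U$ is a submodule, hence a sum of some of the summands. No summand evaluates to zero, since $\sigma\neq0$ and the levels of a sector are distinct. So evaluation is injective on $U$.

By (R1), (R2) and (R3), its image is the span of all the levels. By the same relations, the germs listed in Theorem \ref{res} span this image, and their number is $\dim U$. They are therefore linearly independent.

Finally let $x$ have algebraically independent coordinates. By Theorem \ref{mon} the discriminant of $\prod_\lambda P_\lambda$ is a non--zero polynomial with rational coefficients. So the levels at $x$ are distinct, and we may take $x$ as base point. A non--zero rational combination $\Phi$ of the germs is algebraic over the field of rational functions with rational coefficients. It thus satisfies a polynomial equation whose constant term is a non--zero polynomial over $\Q$ in the couplings. That term does not vanish at $x$, and so $\Phi(x)\neq0$.\qed

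\begin{remark}\label{hilb}
The Galois group of $\prod P_\lambda$ over the rational functions with rational coefficients contains $\G$. By Hilbert's irreducibility theorem it is unchanged by specialization at all integer points $x$ outside a set of density zero \cite[Ch.~3]{Se}. We may also assume that $\sigma\ne0$ and that the levels at $x$ are distinct. The rational vectors of $U$ whose value at $x$ is zero then form a $\G$--module, and the same argument shows that this module is zero. So Theorem \ref{res} holds at these points.
\end{remark}

\section{Three--body interactions}
Choose a spanning tree $T$ of $\Gamma$ which contains the edges $ij$ and $jk$. Consider the family $H(x)+\xi K$ on $T$, with the extra parameter $\xi$, and let $\tilde\G_T$ be its monodromy group.

Setting $\xi=0$ shows that $\G_T\subset\tilde\G_T$. If $n\geq4$, the tree has a leaf $v\notin\{i,j,k\}$. When the coupling at $v$ is set to zero, the characteristic polynomials factor as in \eqref{spec}. They remain square free, because they are so at $\xi=0$. Hence also $\tilde\G_{T-v}\subset\tilde\G_T$.

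\begin{proposition}\label{mod}
For $n\geq4$, the $\tilde\G_T$--modules $U_\lambda$, with $\lambda$ not a line, are non--trivial, irreducible and pairwise non--isomorphic.
\end{proposition}

\subsection{The case $n=4$}
The modules $U_{(3,1)}$, $U_{(2,1,1)}$ and $U_{(2,2)}$ have dimensions $2,2,1$. They are non--trivial and irreducible already for $\G_T$. To distinguish the first two, we find a loop which acts as a transposition on $\Lambda_{(3,1)}$ and trivially on $\Lambda_{(2,1,1)}$.

Let $v$ be joined to $u\in\{i,j,k\}$. Give the edges $ij,jk$ two different positive couplings $p,q$, and give the edge $uv$ the coupling $0$. Put $\rho=\sqrt{p^2-pq+q^2}$, so that $0<\rho<\sigma=p+q$. The element $K$ acts as $2$ on the trivial and sign representations of $S_3$, and as $-1$ on the third one. The levels are therefore
$$\Lambda_{(3,1)}=\{\sigma+2\xi,\ -\xi\pm\rho\},\qquad\Lambda_{(2,1,1)}=\{-\sigma+2\xi,\ -\xi\pm\rho\}.$$
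At $3\xi=\rho-\sigma$, the sector $(3,1)$ has exactly one double level, while the levels of $(2,1,1)$ are simple.

Order the coordinates as $i,j,k,v$. The double eigenspace is spanned by $\eta=(1,1,1,-3)$ and by a vector $\varphi=(\varphi_i,\varphi_j,\varphi_k,0)$ of sum zero, which is an eigenvector of the Laplacian of the path $ijk$. None of $\varphi_i,\varphi_j,\varphi_k$ vanishes. Indeed a zero at an end of the path forces $\varphi=0$, and a zero in the middle forces $p=q$.

The compression of $K$ to this eigenspace is $\operatorname{diag}(2,-1)$. The compression of $(u\,v)$ is not diagonal, since $\langle\eta,(u\,v)\varphi\rangle=-4\varphi_u\neq0$. Lemma \ref{cone}, applied to the parameters $\xi$ and $x_{uv}$, gives the required loop.

\subsection{The case $n\geq5$}
Under $\tilde\G_{T-v}$, the module $U_\lambda$ is the sum of a trivial module and of the $U_\mu$, where $\mu$ runs over the predecessors of $\lambda$ which are not lines. By induction each $U_\mu$ is irreducible and occurs once. At least one of these predecessors has $f^\mu\geq3$. In particular $U_\lambda$ is non--trivial.

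Suppose that $U_\lambda=U'\oplus U''$ as a $\tilde\G_T$--module. Then this $U_\mu$ lies in one summand, say $U'$. Declare two levels equivalent if $[\theta]-[\theta']\in U'$. This equivalence relation is invariant, so its classes are blocks for $\tilde\G_T$, and hence for $\G_T$. One class contains $\Lambda_\mu$. By Lemma \ref{small} it is all of $\Lambda_\lambda$. So $U'=U_\lambda$, and $U_\lambda$ is irreducible.

If $U_\lambda\cong U_\kappa$, then $\lambda$ and $\kappa$ have the same predecessors other than lines. If $\lambda\neq\kappa$, by (D1) each has exactly one such predecessor. Each of them is then a rectangle, or $(n-1,1)$, or $(2,1^{n-2})$. For $n\geq5$ these diagrams are distinguished by that predecessor, a contradiction. This proves Proposition \ref{mod}.\qed

\subsection{Proof of Theorem \ref{three}}
The monodromy group of the complexification of $\mathcal H$ contains $\tilde\G_T$, so Proposition \ref{mod} holds for it too. The module $\bigoplus_\lambda\C^{\Lambda_\lambda}$ is the sum of the $U_\lambda$ and of the trivial module formed by the vectors which are constant on each sector.

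The kernel of evaluation is a submodule, and it contains no non--zero $U_\lambda$. By Proposition \ref{mod} it therefore lies in the trivial part. There, evaluation is the map $(c_\lambda)\mapsto\sum c_\lambda\tr_\lambda$. So the relations among the germs are exactly those in the statement.

Let $c$ be any other rational vector. On each connected component of $\Omega\cap\mathcal H$, the function $\sum c_\theta\theta$ is real analytic and not identically zero. It vanishes only on a set of measure zero. There are countably many such $c$, and the theorem follows.\qed

\end{document}
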